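# The Lepin endpoint and the sharp range of peaking self-similar blow-up for $u_t=\Delta u^m+u^p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $m\ge1$ we determine the supercritical exponents $p$ for which $u_t=\Delta u^m+u^p$ has a radially nonincreasing self-similar solution of peaking type. For $m=1$ it follows that the constant is the only positive radial backward self-similar profile at the Lepin exponent $p=1+6/(N-10)$, a case that was open. We also show that monotonicity cannot be dropped: for large $m$, non-monotone peaking profiles exist beyond the Lepin exponent.

## 1. Introduction

Let $N\ge3$, $m\ge1$ and $p>p_S:=m(N+2)/(N-2)$. Radial backward self-similar solutions of $u_t=\Delta u^m+u^p$ have the form
$$u=(T-t)^{-\alpha}f(\xi),\qquad \xi=|x|(T-t)^{-\beta},\qquad \alpha=\frac1{p-1},\quad \beta=\frac{p-m}{2(p-1)},$$
where
$$(f^m)''+\frac{N-1}{\xi}(f^m)'-\beta\xi f'-\alpha f+f^p=0. \tag{1}$$

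A *profile* is a function $f\ge0$ with $f^m\in C^1[0,\infty)$ such that, for some $\xi_0\ge0$, $f$ vanishes on $[0,\xi_0)$, is a positive solution of (1) on $(\xi_0,\infty)$, and satisfies $(f^m)'(\xi_0)=0$. This allows the three initial behaviours of the "good profiles" of [5]. A nonincreasing profile has $f(0)>0$ and $f'(0)=0$.

Equation (1) has the constant solution $\kappa=\alpha^\alpha$ and the singular solution
$$f_s=c_s\xi^{-2/(p-m)},\qquad c_s^{p-m}=\frac{2m}{p-m}\Big(N-2-\frac{2m}{p-m}\Big).$$
A profile is *peaking* if $f/f_s$ tends to a limit in $(0,1)$ as $\xi\to\infty$. The corresponding solution blows up at time $T$ and has a continuation that is bounded at every later time [3, 7].

For $N\ge11$ the Joseph–Lundgren and Lepin exponents are
$$p_{JL}=m\Big(1+\frac4{N-4-2\sqrt{N-1}}\Big),$$
$$p_L=1+\frac{3m+\sqrt{(m-1)^2(N-10)^2+2(m-1)(5m-4)(N-10)+9m^2}}{N-10}.$$
Put
$$p_*=\begin{cases}\infty,&N\le10,\\ p_L,&N\ge11,\ m\le1+1/\sqrt{N-1},\\ p_{JL},&N\ge11,\ m>1+1/\sqrt{N-1}.\end{cases}$$

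### Known results

For $m=1$, peaking profiles exist when $p_S<p<p_L$ (Lepin [8]). Mizoguchi [9] proved that $\kappa$ is the only positive profile when $p>p_L$. The same statement for $p=p_L$ was claimed in [10], but Poláčik and Quittner [11, 12] pointed out that the proof is incomplete. This endpoint is listed as open in [7] (October 2026).

For $m>1$, Galaktionov and Vázquez [3] constructed peaking solutions and introduced $p_L$. They raised the question of its optimality in [4]. Iagar and Sánchez [6] showed that decreasing profiles that are *not* peaking exist for every $p>p_S$. Iagar, Sánchez and Sarrión-Pedralva [7] proved that peaking profiles exist for $p_S<p<p_*$, correcting the range in [3] by identifying the threshold $m=1+1/\sqrt{N-1}$. They expect nonexistence in the complementary range and leave it open.

### New results

**Theorem 1.** *Let $m\ge1$, $N\ge3$ and $p>p_S$. A nonincreasing peaking profile exists if and only if $p<p_*$. More precisely, if $p\ge p_*$, then every nonincreasing profile satisfies*
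$$\alpha f+\beta\xi f'>0\quad(\text{that is, }u_t>0)\qquad\text{and}\qquad \lim_{\xi\to\infty}f/f_s\in(1,\infty].$$

The new part is nonexistence. We include a proof of existence to show that the profile can be taken decreasing.

**Theorem 2.** *Let $m=1$, $N\ge11$ and $p\ge p_L=1+6/(N-10)$. Then $\kappa$ is the only positive solution of (1) on $[0,\infty)$ with $f'(0)=0$.*

No monotonicity is assumed here, and the case $p=p_L$ is new.

**Theorem 3.** *Let $N\ge3$ and $q>(N+2)/(N-2)$. There is $m_0=m_0(N,q)$ such that a peaking profile exists whenever $m\ge m_0$ and $p=qm$.*

Since $p_L<10m$ for $N\ge11$, taking $q\ge10$ gives peaking profiles with $p>p_L$. Thus the nonexistence expected in [7] is true for nonincreasing profiles and false in the class of all profiles. For $m>1$ and $p\ge p_*$, we do not decide whether a non-monotone peaking profile can have $f(0)>0$.

### Method

We use the idea that Iagar and Sánchez [5] applied to the weighted equation $u_t=\Delta u^m+|x|^\sigma u^m$. The profile equation is written as a quadratic system in three variables. Connections are excluded by an explicit surface that the flow can cross in only one direction, and are produced by a three-sets shooting argument. Our main task is to find a surface that works up to and including the critical exponent. It is built from the second time derivative of $u^{1-p}$.

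## 2. The quadratic system

Set
$$q=\frac pm,\quad \nu=1-\frac1m,\quad k=m\alpha,\quad \mu=k\nu\in[0,1),\quad \delta=k(q-1)=2\beta=1-\mu,$$
$$B=\beta(N-2)-2k,\qquad A=B+k,\qquad K=1+k,\qquad M=1+\mu .$$
Then $K\ge M$, and $B>0$ because $p>p_S$.

Let $v=(f/f_s)^m$ and $s=-\beta^{-1}\log\xi+\text{const}$, so that $s\to+\infty$ corresponds to $\xi\to0$. From now on primes denote $d/ds$, except on $f$ and $f^m$. For a suitable choice of the constant, (1) becomes
$$v''+(Z-B)v'+F(v)=0,\qquad F(v)=kA(v^q-v),\qquad Z=e^{-s}v^{-\nu}=\frac{\beta^2}{m}\xi^2f^{1-m}. \tag{2}$$
With $X=v^{q-1}$ and $\eta=v'/(kv)$ we obtain
$$\eta'=-k\eta^2+(B-Z)\eta+A(1-X),\qquad X'=\delta\eta X,\qquad Z'=-(1+\mu\eta)Z. \tag{3}$$
We write $\omega=1+\eta$. Then
$$\omega=-\frac{\beta\xi f'}{\alpha f},\qquad \omega'=\omega(A-k\eta)-Z\eta-AX. \tag{4}$$
So $f'\le0$ means $\eta\ge-1$, and $u_t>0$ means $\eta<0$.

Define
$$P(\theta)=\theta^2-B\theta+\delta A,\qquad g=P(1)=\delta K-\mu(B-1),\qquad h=MK,$$
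$$Q=\eta\omega-\eta'=K\eta^2+(Z+1-B)\eta+A(X-1). \tag{5}$$
In the original variables, $Q=(T-t)^2u^{p-1}\partial_t^2(u^{1-p})$. Differentiating (5), eliminating $X$ and using $\delta+\mu=1$ gives
$$\eta'=\eta\omega-Q,\qquad Q'=\big[B-1-Z-(2K-\delta)\eta\big]Q+\eta\omega(g+h\eta). \tag{6}$$
The lines $\{\eta=Q=0\}$ and $\{\omega=Q=0\}$ are invariant and correspond to $f_s$ and $\kappa$. Hence, on every other solution, **all zeros of $\eta$ and of $\omega$ are simple**.

**Lemma 4.** *We have $p\ge p_*$ if and only if $P$ has real roots and its smaller root $\lambda$ satisfies $\lambda\le2$. Every real root exceeds $\delta$.*

*Proof.* The last claim follows from $P(\theta)=\theta^2+B(\delta-\theta)+\delta k$.

Put $n=B/\beta=N-2-4m/(p-m)>0$. The discriminant of $P$ is $\beta^2(n^2-4n-4(N-2))$. It is nonnegative exactly when $n\ge2+2\sqrt{N-1}$, that is, when $N\ge11$ and $p\ge p_{JL}$. Next,
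$$2(p-1)^2P(2)=-(N-10)(p-1)^2+6m(p-1)+(N-2)(m-1)^2+2m(m-1).$$
So for $N\ge11$ we have $P(2)\le0$ exactly when $p\ge p_L$. In particular $p_L\ge p_{JL}$.

For $p_{JL}\le p<p_L$, continuity shows that both roots lie on the same side of $2$ as the double root at $p=p_{JL}$. That double root is $\beta(1+\sqrt{N-1})$. Inserting $p=p_{JL}$ shows that it is less than $2$ exactly when $m>1+1/\sqrt{N-1}$. ∎

## 3. The separating surface

In this section assume $1<\lambda\le2$. Put $\Theta=B-1-\lambda>0$ and $\varepsilon=g/h$. Then
$$h\varepsilon=(\lambda-1)\Theta,\qquad \mu\Theta=\delta K-h\varepsilon-\mu\lambda,\qquad 0<M\varepsilon\le\delta\le1. \tag{7}$$
In the region $\eta>-\varepsilon$ let
$$D=\varepsilon+\eta,\qquad C=\frac\omega D\ge1,\qquad R=\frac QD .$$
For a constant $b$ define
$$a=\Theta-2K\eta+\frac{b\eta}D,\qquad \Psi=\lambda+\delta\eta-\frac{\eta(\omega+b)}D,$$
$$\boxed{\,S=R^2+(a-Z)R+h\eta\omega\,}.$$
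Our surface is $\{S=0\}$, with $b=\lambda+3\varepsilon$ where $\eta>0$ and $b=0$ where $\eta\le0$. At $\eta=0$ the value of $S$ does not depend on $b$.

By (6),
$$\eta'=\eta\omega-DR,\qquad R'=S+\Psi R. \tag{8}$$
Differentiate $S$ and substitute $ZR=R^2+aR+h\eta\omega-S$. This gives
$$S'=\Gamma S+\mathcal N,\qquad \Gamma=2R+a+\Psi-1-\mu\eta-Z, \tag{9}$$
where, with $a_\eta=-2K+b\varepsilon/D^2$,
$$\mathcal N=\Psi(R^2-h\eta\omega)+\big(a_\eta R+h(1+2\eta)\big)(\eta\omega-DR)+(1+\mu\eta)(R^2+aR+h\eta\omega).$$
Collecting powers of $R$ and using (7), we find
$$\mathcal N=(2-\lambda)(\Theta R+h\eta\omega)+N_2R^2+N_1\eta R+N_0\eta^2\omega, \tag{10}$$
$$\begin{aligned}
N_2&=2KD+\lambda-b+\varepsilon C,\\
N_1&=-K(4M\omega+3M\varepsilon-2\mu)+\mu(b-\lambda)+\frac bD(\varepsilon C+1-\mu\varepsilon),\\
N_0&=h\Big(1+2\mu+C+\frac bD\Big).
\end{aligned}$$
The critical exponent enters through the factor $2-\lambda$.

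**Lemma 5.** *Let $R>0$.*

*(i) If $b=0$, $-\varepsilon<\eta\le0$ and $S=0$, then $\mathcal N>0$.*

*(ii) If $b=\lambda+3\varepsilon$ and $\eta>0$, then $\mathcal N>0$.*

*Proof.* (i) Here $S=0$ reads $\Theta R+h\eta\omega=ZR-R^2+2K\eta R$. Therefore
$$\mathcal N=(2-\lambda)ZR+(2KD+2\lambda-2+\varepsilon C)R^2+\big[K(4M\omega+3M\varepsilon-2\mu-4+2\lambda)+\mu\lambda\big]|\eta|R+N_0\eta^2\omega .$$
Since $4\omega+3\varepsilon>3$, the factor multiplying $K$ in the square bracket exceeds $2\lambda-1+\mu>0$. Every term is nonnegative and the second is positive.

(ii) Put $\chi=DR/(\eta\omega)>0$. Dropping $(2-\lambda)\Theta R\ge0$ and using $D>\eta$, we get
$$\frac{D\mathcal N}{\eta^2\omega}\ge CN_2\chi^2+N_1\chi+(2-\lambda)h+DN_0 ,$$
where
$$CN_2=2K\omega-\varepsilon C(3-C),\qquad (2-\lambda)h+DN_0=KM\big[2M\omega+1-2\mu+(4+2\mu)\varepsilon\big].$$
Write $\chi=M(1+\rho)$ with $\rho>-1$, and $\Omega=M\omega>1$. The inequality becomes
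$$\frac{D\mathcal N}{\eta^2\omega}\ge KM\,G-\varepsilon C(3-C)\chi^2+3\mu\varepsilon\chi+\frac bD(\varepsilon C+1-\mu\varepsilon)\chi, \tag{11}$$
$$G=2\Omega\rho^2-(3M\varepsilon-2\mu)\rho+1+\delta\varepsilon .$$
We estimate the four terms in (11).

- By (7), $(3M\varepsilon-2\mu)^2\le\max(4,9M\delta\varepsilon)<8\Omega(1+\delta\varepsilon)$. Hence $G>0$, and $KM\,G\ge M^2G$.
- Since $\eta>0$ and $\varepsilon\le1$, we have $\varepsilon C\le1$. So $\varepsilon C(3-C)=\varepsilon C+\varepsilon C(2-C)\le1+\varepsilon$.
- Since $M\le3$, we have $3\mu\varepsilon\chi\ge M^2\mu\varepsilon(1+\rho)$.
- We have $b>1+3\varepsilon$, $D\le\omega$ and $\varepsilon C+1-\mu\varepsilon\ge1+\delta\varepsilon\ge1+\varepsilon^2$. So the last term exceeds $J\chi/\omega$, where $J=(1+3\varepsilon)(1+\varepsilon^2)$.

Adding these estimates gives
$$\frac{D\mathcal N}{M^2\eta^2\omega}>(2\Omega-1-\varepsilon)\rho^2-\big[2+5\varepsilon-2\mu(1-\varepsilon)\big]\rho+\frac{J(1+\rho)}\Omega .$$
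The square bracket lies in $[0,2+5\varepsilon]$, so the right side is positive for $-1<\rho\le0$.

For $\rho>0$ put $w=1/\Omega$. By the arithmetic–geometric mean inequality it suffices to prove
$$Jw+2\sqrt{J\big(2-(1+\varepsilon)w\big)}\ \ge\ 2+5\varepsilon\qquad(0\le w\le1).$$
The left side is concave in $w$, so we check the endpoints. At $w=0$,
$$8J-(2+5\varepsilon)^2=4+\varepsilon(4-17\varepsilon+24\varepsilon^2)>0 .$$
At $w=1$,
$$2+5\varepsilon-J=1+2\varepsilon-\varepsilon^2-3\varepsilon^3\le H:=(1-\varepsilon^2)(1+2\varepsilon).$$
Since $0\le H\le2$ and $1+2\varepsilon\le J$, we have $H^2=(1-\varepsilon)(1+2\varepsilon)(1+\varepsilon)H\le4J(1-\varepsilon)$, as required. ∎

## 4. Nonexistence

### Proof of Theorem 1 for $p\ge p_*$

The conclusion is clear for $f\equiv\kappa$, so let $f$ be a nonconstant nonincreasing profile. Its orbit is defined for all $s\in\mathbb R$. We have $\omega>0$, because $\omega\ge0$ and its zeros are simple.

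By the standard uniqueness for the radial initial value problem, $f(0)\ne\kappa$. Thus $(f^m)'/\xi\to(\alpha f(0)-f(0)^p)/N\ne0$ as $\xi\to0$, and (4) gives
$$\omega\sim c\,e^{-\delta s}\quad(s\to\infty),\qquad c>0. \tag{12}$$
In particular $\eta\to-1$.

Suppose that $\eta$ has a zero, and let $s_0$ be the largest one. Then $Q(s_0)=-\eta'(s_0)>0$. For $s>s_0$ we have $-1<\eta<0$, so $Z'\le-\delta Z$ and $Z$ decreases to $0$. By Lemma 4 there are two cases.

**Case 1: $\delta<\lambda\le1$.** Let $W=Q/\omega+(\lambda-1)\eta$, so that $W(s_0)>0$. At a zero of $W$ with $s>s_0$, equations (6) and $P(\lambda)=0$ give
$$W'=(\lambda-1)Z\eta+(2\lambda-\delta)(\lambda+k)\eta^2>0 .$$
Hence $W>0$ on $[s_0,\infty)$. Then $\omega'/\omega=\lambda\eta-W<\lambda\eta\to-\lambda<-\delta$, which contradicts (12).

**Case 2: $1<\lambda\le2$.** We show that neither sign of $S(s_0)$ is possible.

*Suppose $S(s_0)<0$.* Take $b=\lambda+3\varepsilon$. Let $(s_-,s_0)$ be the maximal interval on which $\eta>0$ and $R>0$. By (9) and Lemma 5(ii), $S'>\Gamma S$ on this interval. Hence
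$$S(s)\le S(s_0)\exp\Big(-\int_s^{s_0}\Gamma\Big)<0\qquad(s_-<s\le s_0).$$

If $s_-$ is finite, this gives $S(s_-)<0$. We cannot have $\eta(s_-)=0$, since then $\eta'(s_-)>0$ and so $R(s_-)<0$. Thus $\eta(s_-)>0$ and $R(s_-)=0$. But then $S(s_-)=h\eta\omega>0$, a contradiction.

So $s_-=-\infty$. By (3), on $(-\infty,s_0)$ the function $X$ is bounded, and $Z$ is decreasing with $Z(-\infty)=\infty$. Moreover $(Z-B)\eta\le A$ there. Indeed, wherever $(Z-B)\eta>A$ we have $\eta'<-k\eta^2$. That inequality would therefore persist as $s$ decreases, and $\eta$ would blow up at a finite $s$.

By (5), it follows that $\eta$, $Q$ and $R$ are bounded on $(-\infty,s_0)$. Hence $S=O(Z)$ and $\Gamma=-Z+O(1)$. But
$$\Big(\log\frac{|S|}Z\Big)'\le\Gamma+1+\mu\eta=-Z+O(1),$$
so $|S|/Z\to\infty$ as $s\to-\infty$. This is a contradiction.

*Suppose $S(s_0)\ge0$.* Take $b=0$, and let $[s_0,s_+)$ be the maximal interval on which $D>0$. There $a>0$ and $\Psi=\lambda+|\eta|(C-\delta)\ge\lambda$. As long as $R>0$, Lemma 5(i) keeps $S\ge0$, so $R'\ge\lambda R$ by (8). Hence $R$ is positive and grows at least exponentially on all of $[s_0,s_+)$.

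Also $R'\ge R^2-Z(s_0)R-h$. If $s_+=\infty$, then $R$ would blow up in finite time. Therefore $s_+<\infty$ and $\eta(s_+)=-\varepsilon\in(-1,0)$.

We have $Q(s_+)\ge0$, so $D'(s_+)=\eta\omega-Q<0$. If $Q(s_+)=0$, then $Q'(s_+)=0$ by (6), and $R=Q/D\to0$ as $s\uparrow s_+$. This is impossible, so $Q(s_+)>0$.

For $s\ge s_+$, as long as $Q>0$, the function $\eta$ decreases. Then $\eta\omega(g+h\eta)\ge0$, and (6) gives $Q'\ge(B-1-Z)Q$. Thus $Q$ stays positive. Since $B\ge2\lambda>2$ and $Z\to0$, we get $Q\to\infty$. Then $\eta'\le-Q\to-\infty$, contradicting $\eta>-1$.

**Conclusion.** We have proved that $\eta<0$ on $\mathbb R$, which is the inequality $\alpha f+\beta\xi f'>0$. In particular $\ell=\lim_{s\to-\infty}v\in(0,\infty]$ exists. If $\ell\le1$, then $F(v)<0$ and $Z\ge e^{-s}$, so (2) gives $|v'|'\le(B-e^{-s})|v'|$. Then $|v'|\to\infty$ as $s\to-\infty$, which is impossible for bounded $v$. Hence $\ell>1$. ∎

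### Proof of Theorem 2

We use the following published fact. *If $m=1$ and $p>p_S$, every nonconstant positive solution of (1) on $[0,\infty)$ with $f'(0)=0$ is decreasing and intersects $f_s$ at least twice.* It comes from [9, Lemmas 2.2–2.3] and [1], and is stated in this form in [12, Section 2.4].

For $p\ge p_L$, Theorem 1 shows that $f/f_s$ would be strictly increasing. This allows at most one intersection. ∎

## 5. Shooting from infinity

Fix $N$ and $q>(N+2)/(N-2)$. The coefficients of (2) depend continuously on $1/m\in[0,1]$. We include the limit $m=\infty$, where $\nu=1$, $k=\mu=1/q$, and still $B>0$.

### Solutions with a prescribed tail

For $0<\ell\le1$ put $v(s)=\ell y(\tau)$, $\tau=s+\nu\log\ell$ and $L=\ell^{q-1}$. We solve (2) with $v(-\infty)=\ell$ through the fixed point problem
$$y(\tau)=1+\int_{-\infty}^\tau Y,\qquad Y(\tau)=kA\int_{-\infty}^\tau \exp\Big(-\int_\sigma^\tau\big(e^{-t}y(t)^{-\nu}-B\big)dt\Big)(y-Ly^q)(\sigma)\,d\sigma .$$
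Work with continuous $y:(-\infty,\tau_1]\to[\frac12,2]$ in the supremum norm, with $e^{-\tau_1}\ge4B$. Put $r=e^{-\sigma}-e^{-\tau}$. The exponential kernel is at most $e^{-r/4}$, its Lipschitz constant in $y$ is $O(re^{-r/4})$, and $|d\sigma|\le e^\tau|dr|$. So $Y(\tau)$ and its Lipschitz constant in $y$ are both $O(e^\tau)$.

For $\tau_1$ sufficiently negative the map is therefore a contraction, uniformly in $(L,1/m)\in[0,1]^2$. The pair $(y,y')$ is continuous in these parameters and $C^1$ in $L$. For $L=1$ we get $y\equiv1$. For $L<1$ we have $y'>0$ near $-\infty$, locally uniformly in the parameters. Let $v_\ell$ be the resulting solution of (2), continued as long as it is positive.

### The first descent

We use the energy
$$E=\tfrac12v'^2+\int_0^vF=\frac k2v^2\Big(k\eta^2-A+\frac{2A}{q+1}X\Big),\qquad E'=(B-Z)v'^2 .$$
A solution $v\not\equiv1$ cannot have a finite positive limit as $s\to\infty$. Otherwise $Z\to0$ and $E$ is eventually nondecreasing. Then $v'^2$ has a limit, necessarily $0$, and (2) forces $v\to1$. So $E$ increases to its least possible value, which gives $v\equiv1$.

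Let $0<\ell<1$ and $v=v_\ell$. While $\eta>0$, it is bounded by (3). If it stayed positive forever, then $v\to\infty$ and $\eta'\to-\infty$, which is absurd. So $v'$ has a first zero $s_0$. This zero is simple, and $v(s_0)>1$.

Let $(s_0,s_1)$ be the maximal interval on which $v>0>v'$. There are two possibilities:

- $v$ *returns*: $s_1<\infty$, $v'(s_1)=0$ and $0<v(s_1)<1$. In this case $E(s_1)<0$.
- $v\to0$ as $s\uparrow s_1\le\infty$.

**Lemma 6.** *Let $1\le m\le\infty$ and $z_0>0$. For all sufficiently small $\ell$ there is $\hat s<s_0$ at which $v<1$, $Z<z_0$ and $E>0$.*

*Proof.* For $L=0$, the function $y$ gives a global solution of (3) with $X\equiv0$ and $\eta>0$. On it $Z\to0$, and (4) gives $\eta\to A/k$. Since $A>k$, at some fixed $\tau$ we have $k\eta^2>A$ and $Z<z_0$. These inequalities persist for small $L$, and $v=\ell y(\tau)$ is then small. ∎

### The three-sets argument

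For $m<\infty$ and $j\in\{0,m\}$ put
$$U_j=v'+kv+jZv=v(k\omega+jZ).$$
This is positive wherever $v'\ge0$. Its zeros are simple. For $j=0$ this was noted after (6), and for $j=m$ it follows from
$$U_m'=AU_m-(A+1)mZv-kAv^q. \tag{13}$$

**Lemma 7.** *Suppose that, for some $\ell\in(0,1)$, $v_\ell$ returns and $U_j>0$ on $[s_0,s_1]$. Then a peaking profile exists. If $j=0$, it can be taken decreasing.*

*Proof.* Let $I_+$ be the set of $\ell\in(0,1)$ with the stated property. Let $I_-$ be the set of $\ell\in(0,1)$ for which $U_j<0$ somewhere in $(s_0,s_1)$. These sets are disjoint. They are open, by continuous dependence and the simplicity of the zeros of $v'$.

If $\ell\notin I_+\cup I_-$, then $U_j>0$ on $(-\infty,s_1)$ and $v\to0$ as $s\uparrow s_1$. Since $0<-v'<kv+je^{-s}v^{1/m}$ on $(s_0,s_1)$, also $v'\to0$ and $E\to0$.

Next, small $\ell$ belong to $I_-$. Apply Lemma 6 with $z_0=\min(B,\delta/m)$. If $\ell\notin I_-$, then $U_j\ge0$ gives
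$$1+\mu\eta=\delta+\mu\omega\ge\delta-(m-1)Z\qquad\text{on }[\hat s,s_1).$$
So $Z$ stays below $z_0$, and $E\ge E(\hat s)>0$ on this interval. This contradicts both $E(s_1)<0$ and $E\to0$.

Since $(0,1)$ is connected, some $\ell$ lies in neither set. The corresponding solution $f$ of (1) satisfies $f/f_s\to\ell^{1/m}\in(0,1)$ as $\xi\to\infty$. If $j=0$ it is decreasing, because $\omega>0$. It remains to check that $f$ is a profile.

Suppose $s_1<\infty$. This cannot occur for $j=0$, where $v'>-kv$. Both $f^m$ and $(f^m)'$ tend to $0$ at the corresponding point $\xi_0>0$, and we extend $f$ by zero.

Suppose $s_1=\infty$. Then $\omega\le X$ on $(s_0,\infty)$. Indeed, where $\omega>X$, equations (3) and (4) give $(\omega-X)'\ge A(\omega-X)$, and exponential growth is incompatible with $\omega<1$. Thus $\eta\le X-1\to-1$, so $X$ decays exponentially. Since $\frac{d}{ds}\log f=\alpha\omega\le\alpha X$, the function $f$ has a finite nonnegative limit at $\xi=0$.

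Finally, $-jZ/k<\omega\le X$, while $f^mZ$ and $f^mX$ are constant multiples of $\xi^2f$ and $\xi^2f^p$. Hence $(f^m)'=-kf^m\omega/(\beta\xi)=O(\xi)$. ∎

## 6. Proof of Theorem 1 for $p<p_*$

Following Lepin [8], we linearize at the singular solution. The function $\phi=\partial_\ell v_\ell|_{\ell=1}$ solves
$$\phi''+(e^{-s}-B)\phi'+\delta A\phi=0,\qquad \phi(-\infty)=1,\qquad \phi'=O(e^s)\ \ (s\to-\infty).$$
So $\psi=\phi'\not\equiv0$, both $\psi$ and $\psi'$ are bounded near $-\infty$, and
$$\mathcal L\psi:=\psi''+(e^{-s}-B)\psi'+(\delta A-e^{-s})\psi=0 .$$

We claim that $\psi$ has at least two zeros. If $P$ has nonreal roots, the equation is oscillatory at $+\infty$ by Sturm's comparison theorem [2].

Otherwise $2<\lambda\le B/2$ by Lemma 4. Let $\varphi=e^{\lambda s}(B+1-2\lambda-e^{-s})$. Then $\mathcal L\varphi=(\lambda-2)e^{-s}\varphi$, and $\varphi$ changes sign once, from negative to positive, at a point $s_c$. With $\varrho=\exp(-e^{-s}-Bs)$, the Wronskian $V=\varrho(\psi'\varphi-\psi\varphi')$ satisfies
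$$V'=-(\lambda-2)e^{-s}\varrho\,\psi\varphi,\qquad V(-\infty)=0 .$$

- If $\psi$ has no zero in $(-\infty,s_c)$, we may take it positive there. Then $V(s_c)>0$, whereas $V(s_c)=-\varrho\psi\varphi'\le0$.
- If $\psi$ has no zero in $(s_c,\infty)$, take it positive there. Then $V(s_c)\le0$ and $V'<0$. Since $\varrho\varphi^2$ is bounded, $(\psi/\varphi)'=V/(\varrho\varphi^2)$ is eventually below a negative constant. This contradicts $\psi>0$.

The claim follows, and the two zeros are simple.

As $\ell\uparrow1$, we have $v_\ell'/(\ell-1)\to\psi$ locally uniformly, and $\eta\to0$ uniformly on each half-line $(-\infty,s]$. So for $\ell$ close to $1$, $v_\ell$ returns with $\omega>0$ on $[s_0,s_1]$. Lemma 7 with $j=0$ gives a decreasing peaking profile. ∎

## 7. Proof of Theorem 3

It suffices to show that, for $m=\infty$, some $v_\ell$ returns. The same $v_\ell$ then returns for all large finite $m$, by continuous dependence. By (13), $U_m$ can cross zero only downwards, and $U_m(s_1)>0$. So $U_m>0$ on $[s_0,s_1]$, and Lemma 7 applies with $j=m$.

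Let $m=\infty$, so that $Z=e^{-s}/v$. Suppose that $v=v_\ell$ does not return. We show that this is impossible for small $\ell$.

**Step 1: $s_1=\infty$.** Where $v\le1$, equation (2) gives
$$\big(v'-Bv+e^{-s}\log v\big)'=-F(v)-e^{-s}\log v\ge0 .$$
If $v$ decreased to $0$ at a finite $s_1$, the quantity in parentheses would tend to $-\infty$.

**Step 2: a bound independent of $\ell$.** Let $I$ be the half-line of those $s>s_0$ where $X\le\frac12$. With $\zeta=-\eta>0$,
$$\zeta'=k\zeta^2+(B-Z)\zeta-A(1-X),\qquad Z'=(k\zeta-1)Z .$$
Choose $Z^*$ so large that $\Lambda=Z^*/e-B-1$ is positive and
$$\frac{e^{-\Lambda}}k<\frac A{2\Lambda}(1-e^{-\Lambda}). \tag{14}$$

Suppose that $Z(s_2)>Z^*$ for some $s_2\in I$. As long as $k\zeta>1$, the function $Z$ increases and
$$(\zeta/Z)'\le(B+1-Z)\zeta/Z\le-\zeta/2<-1/(2k).$$
So there is a first $s_3\ge s_2$ with $k\zeta(s_3)\le1$, and $Z(s_3)>Z^*$. On $[s_3,s_3+1]$ we have $Z\ge Z^*/e$, hence $\zeta'\le-\Lambda\zeta-A/2$. By (14), $\zeta(s_3+1)<0$, a contradiction.

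Therefore $Z\le Z^*$ and $\zeta'\ge k\zeta^2-Z^*\zeta-A$ on $I$. Since $\zeta$ does not blow up, it is at most the positive root $\zeta^*$ of this quadratic. That is,
$$|v'|\le k\zeta^*v\qquad\text{on }I, \tag{15}$$
with $\zeta^*$ independent of $\ell$.

**Step 3: small $\ell$ violates the bound.** Put
$$c_0=\frac B2\int_{1/2}^1\Big(-2\int_0^vF\Big)^{1/2}dv>0 .$$
Choose $v_*\in(0,\frac12)$ with $v_*^{q-1}<\frac12$ and $k\zeta^*v_*<\sqrt{2c_0}$. Apply Lemma 6 with $z_0=Bv_*/2$, and note that $e^{-\hat s}=Z(\hat s)v(\hat s)<z_0$.

On $[\hat s,s_0]$ the function $Z$ decreases. After $s_0$ we have $Z\le z_0/v$. So $Z\le B/2$ from $\hat s$ until $v$ descends to $v_*$. Throughout this interval
$$E'\ge\frac B2v'^2,\qquad E>0,\qquad v'^2\ge-2\int_0^vF .$$
During the descent from $v=1$ to $v=\frac12$ the energy therefore gains at least $c_0$. At $v=v_*$ we obtain $|v'|\ge\sqrt{2E}\ge\sqrt{2c_0}$, which contradicts (15). ∎
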